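\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pd{\partial}
\def\R{\mathbb R}
\def\D{\mathcal D}
\begin{document}

\title{The complete set of Conservation Laws of Fairlie's multivariable
equations, and their non-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fairlie constructed first order equations in several space variables with
infinitely many polynomial conservation laws, and left open whether they are
integrable. All their local conservation laws and symmetries, of every order
and for arbitrary nonzero weights, are determined here. No conservation law
requires derivatives, the symmetric equations in $N$ unknowns have exactly
$N-1$ further laws which depend on the co-ordinates, and the symmetry algebra
is finite dimensional. For unit weights and periodic solutions, every conserved
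functional which is smooth in the uniform norm, local or not, agrees to all
orders at the constant states with a function of the local integrals. The
equations are therefore not integrable in the sense of Poincar\'e. Explicit
global solutions of small amplitude are also given whose characteristics
contain a horseshoe.
\end{abstract}

\section{Introduction and examples.}
This article has two aims: to find every local conservation law of the
multivariable equations of Fairlie \cite{fai}, and to answer his question
whether their conservation laws make them integrable. The equations are
\begin{equation}\label{sys}
\frac{\pd u_j}{\pd t}+V_j(u)\cdot\nabla u_j=0,\qquad j=1,\dots,N,\quad x\in\R^d,
\end{equation}
where $V_j=(v_j^1,\dots,v_j^d)$ is defined, for nonzero real weights $n_k$, by
\begin{equation}\label{vel}
\sum_{a\ge0}v_j^az^a=\frac{A(z)}{1-zu_j},\qquad A(z)=\prod_{k=1}^N(1-zu_k)^{n_k}.
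\end{equation}
Fairlie's conserved densities are the polynomials $h_m$ in
$1/A(z)=\sum h_mz^m$. The {\it symmetric case}, in which all $n_k=1$ and
$d=N-1$, is his multivariable system after the reflections
$x_a\to(-1)^{a+1}x_a$. The weights are those of his asymmetric extension.
Throughout, the $u_j$ are distinct, $P(\lambda)=\prod_k(\lambda-u_k)$,
$\pd_k=\pd/\pd u_k$ and $x_0=t$.

In one space variable the subject is well understood. The equations are
soluble by Tsarev's generalised hodograph method \cite{tsa}, and for unit
weights by quadratures \cite{fer}. Their densities satisfy
Euler--Poisson--Darboux equations \cite{pav,kk}, and higher symmetries of
diagonal systems are treated in \cite{she}. For unit weights Bolsinov, Konyaev
and Matveev \cite{bkm} have found all the common densities $\rho(u)$ of the
flows, even in the non-diagonal case. In these works each flow has its own
time, whereas (\ref{sys}) is a single evolution whose data are arbitrary
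functions of $d$ variables. Multidimensional systems with commuting matrices
have been studied in the theory of weak solutions \cite{fl}, but the general
tests of integrability do not decide them. Igonin's necessary condition for
higher conservation laws \cite{igo} holds for every first order evolution
system, and Ferapontov and Khusnutdinova point out that their test is
inconclusive when the matrices commute \cite[Remark 2]{fk}. I know of no earlier
answer to Fairlie's question.

The main results are Theorem \ref{list}, which lists the local conservation
laws, and Theorem \ref{poin}, which deals with nonlocal ones. Some examples
and explicit solutions come first. The general proofs occupy sections 3 to 5.

\subsection{Example 1.}
The symmetric case with $N=3$ consists of
\begin{equation}\label{ex1}
\frac{\pd u_1}{\pd t}-(u_2+u_3)\frac{\pd u_1}{\pd x_1}
+u_2u_3\frac{\pd u_1}{\pd x_2}=0
\end{equation}
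and its cyclic images. It conserves the densities
\[
\sum_{j=1}^3\frac{f_j(u_j)+\gamma_j\,(tu_j^2+x_1u_j+x_2)}{P'(u_j)},
\qquad\gamma_1+\gamma_2+\gamma_3=0 .
\]
The terms with arbitrary functions $f_j$ are known \cite{fai,bkm}, and
$f_j(u)=u^{m+2}$ gives $h_m$. The terms with constants $\gamma_j$ are
additional. It will be shown that there are no others, however many derivatives
are allowed, and that the dependence on the co-ordinates disappears as soon as
one weight differs from $1$.

\subsection{Example 2.}
For comparison, drop $x_2$ from (\ref{ex1}) and write $x$ for $x_1$. Then
$1/P'(u_j)$ and $\pd u_j/\pd x$ obey the same continuity equation, so
$r_j=P'(u_j)\,\pd u_j/\pd x$ is constant along the $j$th characteristics.
Hence every $f(u_j,r_j)/P'(u_j)$ is conserved, and gradients stay bounded when
the $u_j$ range over disjoint compact intervals. For periodic solutions let
$\theta_j$ be an angle on the circle with $d\theta_j$ proportional to
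$dx/P'(u_j)$. As a function of $\theta_j$, $u_j$ moves by translation, so
\begin{equation}\label{act}
\Big|\oint u_je^{ik\theta_j}d\theta_j\Big|^2,\qquad k=1,2,\dots
\end{equation}
are conserved. These functionals are smooth in the uniform norm, and near a
constant state they supply one action for each Fourier mode. The higher
densities, the gradient bound and the actions are all lost when $x_2$ is
restored.

\subsection{Implicit solutions.}
Return to (\ref{ex1}), fix distinct constants $c_1,c_2,c_3$, and use the
co-ordinates
\[
y_k=\frac{tc_k^2+x_1c_k+x_2}{\prod_{l\ne k}(c_k-c_l)},\qquad t=y_1+y_2+y_3 .
\]
Put $u_3=c_3$, $\alpha=(u_1-c_1)/(c_2-c_1)$ and $\beta=(u_2-c_2)/(c_1-c_2)$.
The equations become
\[
(1-\beta)\frac{\pd\alpha}{\pd y_1}+\beta\frac{\pd\alpha}{\pd y_2}=0,\qquad
\alpha\frac{\pd\beta}{\pd y_1}+(1-\alpha)\frac{\pd\beta}{\pd y_2}=0 .
\]
This is the Born--Infeld system with $y_3$ as a parameter, and its classical
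solution \cite{bc} may be written
\begin{equation}\label{imp}
\begin{aligned}
\alpha&=\alpha_0(q,y_3),& y_1&=r-B(r,y_3)+\int_{-\infty}^q\frac{\alpha_0}{1-\alpha_0}\,dq',\\
\beta&=\pd B(r,y_3)/\pd r,\quad& y_2&=q+B(r,y_3).
\end{aligned}
\end{equation}
Indeed $\pd/\pd r$ and $\pd/\pd q$ point along the two characteristic
directions.

Take $\alpha_0$ of compact support with $|\alpha_0|\le\frac14$. Take
$B=f(y_3)\chi(r/L)$, where $f$ has compact support and the smooth step $\chi$
rises from $0$ to $1$ on $[\frac13,\frac23]$. Then $\beta=O(1/L)$. For large
$L$ the map $(r,q)\mapsto(y_1,y_2)$ has Jacobian
$(1-\alpha-\beta)/(1-\alpha)>0$ and moves points by a distance bounded
independently of $L$. It is therefore a proper local diffeomorphism of the
plane, hence a diffeomorphism, and (\ref{imp}) is a smooth solution on $\R^3$.
Outside the slab $1<y_1<L-1$ one has $u_2=c_2$. The profile of $u_1$ is
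$U(y_2,y_3)=c_1+(c_2-c_1)\alpha_0(y_2,y_3)$ before the slab and
$U(y_2-f(y_3),y_3)$ after it.

A pulse of $u_2$ thus moves the first family of characteristics by the
{\it shear} $(y_2,y_3)\mapsto(y_2+f(y_3),y_3)$. In the same way a pulse of
$u_3$ produces the shear $(y_2,y_3)\mapsto(y_2,y_3+g(y_2))$.

\section{Application.}
These collisions can be repeated without end.

\begin{theorem}\label{horse}
Let $\Phi_0$ be a finite product of shears and $\Omega$ a compact subset of the
plane. There is a product of shears $\Phi$, equal to $\Phi_0$ on $\Omega$, with
the following property. Let $0<\epsilon\le\frac14\min_{j\ne k}|c_j-c_k|$, and
let $U-c_1$ be smooth, of compact support and bounded by $\epsilon$. Then there
are $\ell>0$ and a smooth solution of (\ref{ex1}) on $\R^3$ such that
$|u_j-c_j|\le\epsilon$, every derivative of $u$ is bounded at $t=0$, and for
$n=0,1,2,\dots$
\[
u_1|_{y_1=n\ell}=U\circ\Phi^{-n}.
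\]
The first family of characteristics maps each plane $y_1=n\ell$ to the next by
$\Phi$.
\end{theorem}

To prove this, let $S$ be the first factor of $\Phi_0$, say a shear with
function $f(y_3)$. Cut $f$ off to compact support without changing $S$ on
$\Omega$. Let $R$ be a shear of the other kind whose function $g$ has compact
support and equals a large constant on $S(\Omega)$. Then $R^{-1}S^{-1}RS$ equals
$S$ on $\Omega$, because $R$ carries $S(\Omega)$ to a region where $S$ is
trivial, and it is the identity outside a compact set. Treat each factor in
turn, replacing $\Omega$ by its image. The resulting product $\Phi$ is the
identity outside a compact set.

Apply the factors of $\Phi$ periodically to $U$. All the profiles so obtained
equal $c_1$ outside one fixed disc, so a single $L$ serves for all the
collisions (\ref{imp}). Place them in consecutive slabs of width $L$ in
$y_1\ge0$, and put $u=(U,c_2,c_3)$ for $y_1\le0$. Adjacent solutions coincide
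near their common boundary, so they join smoothly.

It remains to examine the plane $t=0$ far from the origin. There $u_1=c_1$.
Wherever $u_2\ne c_2$, the co-ordinate $y_3$ is bounded and $y_2=-y_1-y_3$ is
large and negative, so the integral in (\ref{imp}) vanishes. Thus $u_2$ is a
translate of one of finitely many fixed pulses. The same holds for $u_3$, and
the bounds on the derivatives follow. This completes the proof.

As an instance take the H\'enon map $\Phi_0(y_2,y_3)=(10-y_3-y_2^2,\,y_2)$. It
is a quarter turn, which is a product of three linear shears, followed by one
more shear. Devaney and Nitecki \cite{dn} showed that when the constant term
exceeds $5+2\sqrt5$ this map has a compact hyperbolic set on which it is
conjugate to the full shift on two symbols. Let $\Omega$ be a neighbourhood of
that set. Then the characteristics contain a horseshoe. If $dU$ does not vanish
on the stable direction of one of its fixed points, $\sup|\nabla u_1|$ grows
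exponentially along the times $t=n\ell+\mbox{const}$.

\section{First generalisation}
The absence of higher conservation laws holds for a much wider class than
(\ref{vel}). Consider any system (\ref{sys}) with $N\ge3$, put
$W_{jk}=V_k-V_j$, and suppose that at every state
\begin{equation}\label{hyp}
\pd_kV_j=a_{jk}W_{jk},\quad a_{jk}\ne0\quad(j\ne k),\qquad
\mbox{no three $V_j$ are collinear.}
\end{equation}
The first relation is Tsarev's condition \cite{tsa} for the $d$ one-dimensional
flows to commute. So (\ref{hyp}) describes the nondegenerate results of
applying Fairlie's summation to any commuting diagonal flows.

Let $X_j$ denote both the vector $(1,V_j)$ and the derivative along it with $u$
held fixed. Let $T_j=D_t+V_j\cdot D$ be the corresponding total derivative on
solutions, and put $p_j=\nabla u_j$. Densities and symmetries are smooth
functions of $t$, $x$, $u$ and finitely many $x$-derivatives $u_{k,\alpha}$,
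defined on any open set of these variables. All statements in this section and
the next are local. Two densities are {\it equivalent} if they differ by a
spatial divergence.

\begin{theorem}\label{order}
Assume (\ref{hyp}). Every conserved density is equivalent to a function
$\rho(t,x,u)$ satisfying
\begin{equation}\label{zero}
\pd_j\pd_k\rho=a_{jk}\pd_j\rho+a_{kj}\pd_k\rho\quad(j\ne k),\qquad X_j\pd_j\rho=0 .
\end{equation}
Every generalised symmetry is a point symmetry of the form
\begin{equation}\label{point}
\sum_{a=0}^dY^a(t,x)\frac{\pd}{\pd x_a}+\sum_j\phi_j(t,x,u_j)\,\pd_j .
\end{equation}
\end{theorem}

\subsection{Two lemmas}
The proof begins with the usual calculus of symbols, as in \cite{igo}, but
carries it one degree lower. For $f$ of order at most $r\ge1$ put
$\sigma_k=\sum_{|\alpha|=r}\xi^\alpha\,\pd f/\pd u_{k,\alpha}$, and let $\tau_k$
be the same sum over $|\alpha|=r-1$. By the Leibniz rule the corresponding sums
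for $T_jf$, in degrees $r+1$ and $r$, are
\begin{gather}
-(W_{jk}\cdot\xi)\,\sigma_k,\label{top}\\
T_j\sigma_k-\sum_b(D_bV_k\cdot\xi)\frac{\pd\sigma_k}{\pd\xi_b}
-(W_{jk}\cdot\xi)\,\tau_k-\sum_l(\pd_kV_l\cdot p_l)\,\sigma_l .\label{next}
\end{gather}
Write $\D_j=T_j-\sum_b(D_bV_j\cdot\xi)\,\pd/\pd\xi_b$, and for $k\ne j$ let
$H_{jk}$ be the hyperplane $W_{jk}\cdot\xi=0$.

\begin{lemma}\label{plane}
Let a column $\sigma$ of polynomials in $\xi$ satisfy $\D_j\sigma+b\sigma=0$,
with a matrix $b$ independent of $\xi$. If $\sigma$ vanishes on some $H_{jk}$,
then $\sigma=0$.
\end{lemma}

Otherwise $\sigma=(W_{jk}\cdot\xi)^m\tilde\sigma$, where $m\ge1$ and
$\tilde\sigma$ does not vanish identically on $H_{jk}$. Now $\D_j$ is a
derivation, and $\D_j(W_{jk}\cdot\xi)=Z\cdot\xi$ with $Z=T_jV_k-T_kV_j$. The
equation therefore gives $(Z\cdot\xi)\tilde\sigma=0$ on $H_{jk}$. So $Z$ is
parallel to $W_{jk}$ on an open set, and hence for all values of the gradients,
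in which it is linear. Take a third index $l$, and let all gradients vanish
except $p_l$, with $W_{jl}\cdot p_l=0\ne W_{kl}\cdot p_l$. Then
$Z=a_{jl}(W_{kl}\cdot p_l)W_{jl}$, which by (\ref{hyp}) is not parallel to
$W_{jk}$. This is a contradiction.

\begin{lemma}\label{low}
If a column $f$ satisfies $T_jf+bf=0$, with a matrix $b$ of order at most one,
then $f$ depends only on $t,x,u$ and $p_j$.
\end{lemma}

Let $f$ have order $r\ge1$. By (\ref{top}), $\sigma_k=0$ for $k\ne j$, which
settles the case $r=1$. If $r\ge2$, the derivatives of $b$ do not contribute in
degree $r$. Then (\ref{next}) with $k=j$ gives
$\D_j\sigma_j+(b-\pd_jV_j\cdot p_j)\sigma_j=0$, and with $k\ne j$ it gives
$(W_{jk}\cdot p_j)\sigma_j=0$ on $H_{jk}$. Lemma \ref{plane} makes $\sigma_j$
vanish too, contrary to the definition of $r$.

\subsection{Proof}
The following facts are standard \cite[Chapter 5]{olv}. The characteristic $Q$
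of a symmetry solves the linearised equations. The variational derivative
$\psi$ of a conserved density solves their adjoint, has a self-adjoint
linearisation, and vanishes exactly when the density is a divergence. Here
these equations are
\begin{gather}
T_jQ_j+\sum_k(\pd_kV_j\cdot p_j)\,Q_k=0,\label{S}\\
T_j\psi_j+\sum_{k\ne j}(W_{jk}\cdot p_k)(a_{jk}\psi_j+a_{kj}\psi_k)=0 .\label{A}
\end{gather}
Both have the form $T_jf_j+\sum_kb_{jk}f_k=0$. If $f$ has order $r\ge1$, then by
(\ref{top}) the only derivatives of order $r$ in $f_j$ are those of $u_j$. Let
$s_j(\xi)$ be their symbol.

Suppose that $r\ge2$. Then (\ref{next}) yields
\begin{gather}
\D_js_j+(b_{jj}-\pd_jV_j\cdot p_j)\,s_j=0,\label{diag}\\
a_{jk}(W_{jk}\cdot p_j)\,s_j=b_{jk}s_k\quad\mbox{on }H_{jk}.\label{off}
\end{gather}
Lemma \ref{low}, applied to the coefficients of $s_j$, shows that
$s_j=s_j(t,x,u,p_j,\xi)$. In particular $s_k$ does not contain $p_j$. So
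(\ref{off}) implies
\begin{equation}\label{onH}
s_j=(W_{jk}\cdot p_j)^{-e}\,C(t,x,u,\xi)\quad\mbox{on }H_{jk},
\end{equation}
with $e=0$ for (\ref{S}) and $e=1$ for (\ref{A}).

Now $T_ju_l=-W_{jl}\cdot p_l$ and $T_jp_j=-\sum_l(\pd_lV_j\cdot p_j)p_l$.
Differentiating (\ref{diag}) with respect to $p_l$, $l\ne j$, in a direction
$\zeta$ with $W_{jl}\cdot\zeta=0$, therefore gives
\begin{equation}\label{shear}
(W_{jl}\cdot p_j)\,\zeta\cdot\frac{\pd s_j}{\pd p_j}
+(W_{jl}\cdot\xi)\,\zeta\cdot\frac{\pd s_j}{\pd\xi}=0 .
\end{equation}
Fix $t,x,u$ and distinct $j,k,l$, and choose a basis of $\R^d$ beginning with
$W_{jk},W_{jl}$. Let $\pi_a$ and $\xi_a$ be the components of the covectors $p_j$
and $\xi$, and put $E_{ab}=\pi_a\,\pd/\pd\pi_b+\xi_a\,\pd/\pd\xi_b$. By
(\ref{shear}), $s_j$ is annihilated by $E_{1b}$ for $b\ne1$, by $E_{2b}$ for
$b\ne2$, and so by $[E_{12},E_{21}]=E_{11}-E_{22}$.

The fields $E_{2b}$ with $b\ge3$ and $E_{11}-E_{22}$ are tangent to $\xi_1=0$,
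so they may be applied to (\ref{onH}). The former show that $C$ is a multiple
of $\xi_2^r$. The latter then gives $(e+r)C=0$. Thus $s_j$ vanishes on $H_{jk}$,
and by Lemma \ref{plane} it vanishes altogether. This holds for each $j$, a
contradiction. Hence $f_j=f_j(t,x,u,p_j)$.

For a conservation law, self-adjointness forces $\pd\psi_j/\pd p_j=0$ and
$\pd_k\psi_j=\pd_j\psi_k$. So $\psi_j=\pd_j\rho(t,x,u)$, and splitting (\ref{A})
in the gradients gives (\ref{zero}).

For a symmetry, $T_jQ_j$ is affine in $p_k$ when $k\ne j$. By (\ref{S}) so is
$Q_k$, say $Q_k=\phi_k-\Xi_k\cdot p_k$. The coefficient of $p_k$ in (\ref{S})
now gives
\[
(\pd_k\Xi_j\cdot p_j-\pd_k\phi_j)\,W_{jk}=a_{jk}(W_{jk}\cdot p_j)(\Xi_k-\Xi_j).
\]
Hence $\pd_k\phi_j=0$, $\Xi_k-\Xi_j=\mu_{jk}W_{jk}$ and
$\pd_k\Xi_j=\mu_{jk}\pd_kV_j$ for some scalars $\mu_{jk}$. Summing the second
relation round each triangle of indices shows, by (\ref{hyp}), that all
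$\mu_{jk}$ have one value $\mu$. So $\Xi_j=\Xi+\mu V_j$, and
$\pd_k\Xi+V_j\pd_k\mu=0$ for at least two values of $j$. Therefore $\Xi$ and
$\mu$ do not depend on $u$. This is (\ref{point}) with $Y=(-\mu,\Xi)$, and
Theorem \ref{order} is proved.

\section{The complete list for arbitrary weights}
For the velocities (\ref{vel}), differentiation gives the first part of
(\ref{hyp}) with $a_{jk}=n_k/(u_j-u_k)$. The $X_j$ are the images of the vectors
$(1,u_j,\dots,u_j^d)$ under one invertible triangular matrix. So for
$2\le d\le N-1$ any three of them are independent, and together they span
$\R^{d+1}$. Write $x(\lambda)=\sum_{a=0}^dx_a\lambda^{d-a}$ and $\nu=\sum n_k$.

\begin{theorem}\label{list}
Consider (\ref{sys}), (\ref{vel}) with $2\le d\le N-1$.

(a) Outside the symmetric case, the conserved densities are, up to equivalence,
exactly the solutions $\rho(u)$ of
\begin{equation}\label{epd}
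(u_j-u_k)\,\pd_j\pd_k\rho=n_k\pd_j\rho-n_j\pd_k\rho .
\end{equation}

(b) In the symmetric case they are, up to equivalence, exactly
\begin{equation}\label{all}
\sum_{j=1}^N\frac{f_j(u_j)+\gamma_j\,x(u_j)}{P'(u_j)},\qquad\sum_j\gamma_j=0,
\end{equation}
with arbitrary functions $f_j$ and constants $\gamma_j$. The flux is obtained by
multiplying the $j$th term by $V_j$.

(c) If some weight is not a negative integer, every conserved density which is
a polynomial in $u$ and its derivatives, with constant coefficients, is
equivalent to a linear combination of the $h_m$.

(d) The generalised symmetries are spanned by the $d+1$ translations, the
dilation $\sum_ax_a\,\pd/\pd x_a$, the fields
\[
\sum_j\pd_j+\sum_{a=1}^d(a-\nu)\,x_{a-1}\frac{\pd}{\pd x_a},\qquad
\sum_ju_j\pd_j+\sum_{a=1}^da\,x_a\frac{\pd}{\pd x_a},
\]
and, in the symmetric case only,
$\sum_ju_j^2\pd_j+\sum_{a=0}^{d-1}(a+1)\,x_{a+1}\,\pd/\pd x_a$.
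\end{theorem}

The restriction in (c) is needed. If all the weights are negative integers,
the series $1/A(z)$ terminates, while
$\int_0^{u_j}\lambda^s\prod_k(\lambda-u_k)^{-n_k}d\lambda$ is a polynomial
solution of (\ref{epd}) for each $s=0,1,\dots$. By (d), the infinite family of
commuting flows on which the generalised hodograph method rests does not exist
here.

\subsection{Proof of (a)}
Equations (\ref{epd}) are the compatibility conditions for a current $F(u)$
with $\pd_kF=X_k\,\pd_k\rho$, so their solutions are conserved. By Theorem
\ref{order} only the dependence of $\chi_j=\pd_j\rho/n_j$ on $t,x$ is in
question. Put $y_{kj}=X_k\chi_j$. Then (\ref{zero}) reads
\[
\pd_k\chi_j=n_k\frac{\chi_j-\chi_k}{u_j-u_k},\qquad y_{jj}=0 .
\]
Applying $\pd_k$ to $y_{jj}=0$ gives $y_{jk}=y_{kj}$. For distinct $j,k,l$,
\[
\pd_ly_{kj}=n_l\left(\frac{y_{lj}-y_{kj}}{u_k-u_l}
+\frac{y_{kj}-y_{kl}}{u_j-u_l}\right).
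\]
The left side is symmetric in $j,k$ and the right side antisymmetric, so both
vanish. This says that $z_{jk}=(u_j-u_k)y_{jk}$ depends only on $t,x,u_j,u_k$,
and that $z_{jl}=z_{jk}+z_{kl}$. It follows that $z_{jk}=g_j-g_k$ with
$g_j=g_j(t,x,u_j)$. Indeed, for $j\ne1$ let $g_j$ be $z_{j1}$ with $u_1$ frozen;
then $g_1=z_{1j}+g_j$ is the same for all $j\ne1$.

Introduce the polynomials in $w$
\[
\theta_j(w)=\sum_{a=0}^d\frac{\pd\chi_j}{\pd x_a}\,[z^a]\frac{A(z)}{1-zw},\qquad
G_j(w)=g_j+(w-u_j)\,\theta_j(w),
\]
where $[z^a]$ extracts a coefficient. The function $\chi_j$ is independent of
$t,x$ exactly when $G_j$ is constant in $w$. Since $\theta_j(u_k)=y_{kj}$,
\[
G_j(u_k)=g_k\ \mbox{ for all }k,\qquad G_j'(u_j)=0,\qquad\deg G_j\le d+1\le N .
\]
Thus $G_j=G+e_jP$, with one polynomial $G$ of degree less than $N$, and
\begin{equation}\label{Gp}
G'(u_j)=-e_jP'(u_j).
\end{equation}
As $\deg G'\le N-2$, Lagrange's formula gives $\sum e_j=0$. If all the $e_j$
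vanish then $G'=0$, and every $\chi_j$ is independent of $t,x$. This is so when
$d<N-1$.

Now let $d=N-1$. From (\ref{vel}), for $k\ne j$,
\[
\pd_ky_{kj}=(1-n_k)\,\theta_j'(u_k)+\frac{n_k\,y_{kj}}{u_j-u_k}.
\]
Differentiating $g_k-g_j=(u_k-u_j)y_{kj}$ therefore gives
\begin{equation}\label{gk}
\pd_kg_k=(1-n_k)\,G_j'(u_k)=(1-n_k)(e_j-e_k)\,P'(u_k).
\end{equation}
Suppose that $n_k\ne1$. Then the $e_j$ with $j\ne k$ have a common value $e$,
and $e_k=-(N-1)e$. By (\ref{Gp}), $G'=-eP'+NeP/(w-u_k)$, so for two other
indices $j,l$
\[
g_j-g_l=Ne\int_{u_l}^{u_j}\prod_{i\ne k}(w-u_i)\,dw .
\]
The integral is a nonzero polynomial which does not contain $u_k$, so
$\pd_ke=0$. By (\ref{gk}), $eP'(u_k)$ is independent of $u_j$, that is
$e=(u_k-u_j)\pd_je$. Applying $\pd_k$ gives $\pd_je=0$, and then $e=0$. This
proves (a).

\subsection{Proof of (b) and (c)}
In the symmetric case identify $(t,x)$ with the polynomial $x(\lambda)$. Then
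$X_j=P(\lambda)/(\lambda-u_j)$, and the $L_j=X_j/P'(u_j)$ are the Lagrange
polynomials. From (\ref{hyp}) and $\pd_jX_j=0$ one finds
$\pd_kL_j=X_k\,\pd_k(1/P'(u_j))$ for all $k$. So on solutions $L_j$ is a
divergence-free field along which $u_j$ is constant. The divergence of
$f(u_j)L_j$ is then zero, while that of $x(u_j)L_j$ is the value of $L_j$ at
$\lambda=u_j$, namely $1$. Hence (\ref{all}) is conserved.

Conversely, let $F$ be the current of a density $\rho(u)$, regarded as a
polynomial in $\lambda$. For $k\ne j$, $\pd_kF=X_k\,\pd_k\rho$ vanishes at
$\lambda=u_j$. So the value of $F$ there is a function $f_j(u_j)$, and
$F=\sum f_j(u_j)L_j$.

For a general density, (\ref{gk}) shows that $z_{jk}$ is independent of $u$.
Also $X_jz_{jk}=(u_j-u_k)X_kX_j\chi_j=0$, and applying $\pd_l$ gives
$X_lz_{jk}=0$ for all $l$. The $z_{jk}$ are thus constants, of which $N-1$ are
independent, and they vanish only if the $\chi_j$ are independent of $t,x$. So
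at most $N-1$ laws remain. The $\gamma$ terms of (\ref{all}) supply that many.
For if such a combination is equivalent to a density $\rho(u)$, the coefficient
$\sum\gamma_j/P'(u_j)$ of $x_d$ must be constant. Its poles give
$\gamma_j=\gamma_k$, whence $\gamma=0$. This proves (b).

In (c), Theorem \ref{order} reduces the density to a polynomial solution of
(\ref{epd}), which may be taken homogeneous of degree $m$. For
$\rho=\sum\rho_\alpha u^\alpha/\alpha!$, with $1_j$ the $j$th unit multi-index,
the equations read
\[
(\alpha_j+n_j)\,\rho_{\alpha+1_k}=(\alpha_k+n_k)\,\rho_{\alpha+1_j}.
\]
If $n_j$ is not a negative integer, the coefficient of $u_j^m$ determines all
the others. That coefficient is nonzero in $h_m$, so $\rho$ is a multiple of
$h_m$.

\subsection{Proof of (d)}
Put $\delta=\sum\phi_k\pd_k$ and $M^b_a=\pd Y^b/\pd x_a$, and let $\kappa_j$ be
the time component of the vector $MX_j$. The field (\ref{point}) is a symmetry
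exactly when
\begin{equation}\label{det}
X_j\phi_j=0,\qquad\delta X_j=MX_j-\kappa_jX_j .
\end{equation}
Apply $\pd_k$, $k\ne j$. The first equation gives $X_k\phi_j=0$, so
$\phi_j=\phi_j(u_j)$. The second then gives
\begin{equation}\label{kap}
\phi_k'-\frac{\phi_j-\phi_k}{u_j-u_k}=\kappa_k-\kappa_j .
\end{equation}
Symmetrising, $(u_j-u_k)(\phi_j'+\phi_k')=2(\phi_j-\phi_k)$. Applying
$\pd_j\pd_k$ shows that $\phi_j''=\phi_k''$ is constant, and substitution shows
that all the $\phi_j$ are one polynomial $\phi$ of degree at most two. For
$\phi=1,u,u^2$, formula (\ref{vel}) gives respectively
\[
\delta v_j^a=(a-\nu)\,v_j^{a-1},\qquad a\,v_j^a,\qquad(a+1)\,v_j^{a+1}-v_j^1v_j^a .
\]
So the listed fields are symmetries, the last because $v_j^N=0$ in the symmetric
case.

After subtracting the first two displayed fields one may take
$\phi=\gamma u^2$. The part of (\ref{kap}) linear in $u$ gives $M^0_1=\gamma$.
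The part of degree $d+1$ in the last component of (\ref{det}) then gives
$\gamma v_j^{d+1}=0$. The coefficient of $u^\alpha$ in $v_j^{d+1}$ is
$\pm\prod_k\binom{n_k-\delta_{jk}}{\alpha_k}$. If $\gamma\ne0$, the numbers
$n_k-\delta_{jk}$ must therefore be non-negative integers with sum at most $d$,
for every $j$. Since $d\le N-1$, this is the symmetric case.

Finally let $\phi=0$. By (\ref{kap}) the $\kappa_j$ coincide, so $M$ is a scalar
matrix. A scalar Jacobian matrix is constant, and $Y$ is a dilation plus a
translation. Theorem \ref{list} is proved.

\section{Further extension to nonlocal integrals}
Integrable equations in several space variables often have only nonlocal
higher integrals, so Theorem \ref{list} does not by itself answer Fairlie's
question. Let all $n_k=1$ and $2\le d\le N-1$, and let $u$ be $2\pi$-periodic in
each $x_a$. Write $u=c+w$, where $c=\langle u\rangle$ is the mean.

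Let $\bar u_j$ be the mean and $\mu_{j,a}$ $(a\ge2)$ the central moments of $u_j$
for the probability measure proportional to $dx/P'(u_j)$. They are functions of
the conserved integrals $\int u_j^a\,dx/P'(u_j)$, and in the uniform norm
\begin{equation}\label{mom}
\bar u_j=c_j+O(\|w\|^2),\qquad\mu_{j,a}=\langle w_j^a\rangle+O(\|w\|^{a+1}).
\end{equation}
By a {\it smooth integral} is meant a $C^\infty$ functional $I$, on an open
subset of the Banach space of continuous periodic $u$, whose derivative along
(\ref{sys}) vanishes at every smooth $u$. No locality is assumed.

\begin{theorem}\label{poin}
Let $I$ be a smooth integral defined near an open set of constant states with
distinct components. For every $m$ there is a polynomial $F_m$ in the
$\mu_{j,a}$, whose coefficients are smooth functions of $\bar u$, such that
$I=F_m+O(\|w\|^{m+1})$.
\end{theorem}

In particular no integral begins with the squared modulus of a Fourier
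coefficient of $w$, so not one of the actions (\ref{act}) has a counterpart for
$d\ge2$. The use of a dense set of resonances is Poincar\'e's
\cite[Chapter V]{poi}, and resonance obstructions for wave equations are due to
Zakharov and Schulman \cite{zs}. Here the resonant terms are shears, as in
(\ref{imp}).

\subsection{Proof}
Let $I_m(c;w)$ be the term of degree $m$ in the Taylor series of $I(c+w)$. Its
multilinear form is bounded in the uniform norm and is continuous in $c$ in the
operator norm. Subtracting $I_0(\bar u)$ removes $I_0$. By induction and
(\ref{mom}), it suffices to prove that if $I_0,\dots,I_{m-1}$ vanish, then $I_m$
is for each $c$ a polynomial in the $\langle w_j^a\rangle$. These polynomials
form a finite dimensional space in degree $m$, so the coefficients are then
smooth in $c$.

By density one may take $w$ to be a trigonometric polynomial, and since the
identities are polynomial, it may be complex. Let $d_j$ be the differential
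with respect to $w_j$, extended so as to annihilate constants. Since
$\dot c=O(w^2)$, the terms of degrees $m$ and $m+1$ in $\dot I=0$ are
\begin{gather}
\sum_jd_jI_m[V_j\cdot\nabla w_j]=0,\label{p1}\\
\sum_jd_jI_{m+1}[V_j\cdot\nabla w_j]
+\sum_{j\ne k}a_{jk}\,d_jI_m[w_k\,W_{jk}\cdot\nabla w_j]=0,\label{p2}
\end{gather}
with all coefficients evaluated at $c$.

\medskip\noindent{\it Step 1: resonances.}
For a monomial in the Fourier coefficients let $K_j$ be the sum of the
frequencies of its factors from $w_j$. The operation in (\ref{p1}) multiplies
it by $i\sum_jV_j(c)\cdot K_j$. The coefficient of $\prod_{l\in S}c_l$ in this
polynomial, for $|S|=a\le d$, is $\pm i\sum_{j\notin S}K_j^a$. As
$1\le a\le N-1$, these all vanish only if every $K_j=0$. By continuity in $c$,
only monomials with every $K_j=0$ occur in $I_m$.

Fix $j\ne k$ and put $W=W_{jk}$. Let $K\ne0$ be a frequency with
$W(c)\cdot K=0$. Collect in (\ref{p2}) the monomials with $K_k=-K_j=K$ and all
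other sums zero. The term $I_{m+1}$ drops out, leaving
\[
a_{jk}\,\hat w_k(K)\,d_jI_m[e^{iK\cdot x}W\cdot\nabla w_j]
=a_{kj}\,\hat w_j(-K)\,d_kI_m[e^{-iK\cdot x}W\cdot\nabla w_k].
\]
Hence
\begin{equation}\label{res}
d_jI_m[e^{iK\cdot x}W\cdot\nabla w_j]=0\quad\mbox{if }\ W(c)\cdot K=0
\ \mbox{ and }\ \hat w_j(-K)=0 .
\end{equation}

\medskip\noindent{\it Step 2: high frequencies.}
Define $\psi$ and, for each frequency $\kappa$, $\sigma_\kappa$ by
\[
d_jI_m[f]=\langle\psi f\rangle,\qquad
d_j^2I_m[e^{i\kappa\cdot x},e^{-i\kappa\cdot x}f]=\langle\sigma_\kappa f\rangle .
\]
By Step 1 these are trigonometric polynomials, whose frequencies are sums of at
most $m-1$, respectively $m-2$, frequencies of $w_j$. The coefficients of
$\sigma_\kappa$ are bounded, and continuous in $c$, uniformly in $\kappa$.

Fix a frequency $q\ne0$ and let $\kappa$ be large. Apply (\ref{res}) to
$w_j+\epsilon e^{i\kappa\cdot x}$ with $K=q-\kappa$. The term linear in
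$\epsilon$ is
\begin{equation}\label{hf}
\big\langle e^{iq\cdot x}(\sigma_\kappa\,W\cdot\nabla w_j-W\cdot\nabla\psi)\big\rangle=0
\quad\mbox{if }\ W(c)\cdot(q-\kappa)=0 .
\end{equation}
Now $W(c)=(c_k-c_j)(1,-s(c),\dots)$ with $s(c)=\sum_{l\ne j,k}c_l$. Given a state
$c^0$, take $\kappa=(\kappa_1,\kappa_2,0,\dots,0)$ with $\kappa_2\to\infty$ and
$\kappa_1/\kappa_2\to s(c^0)$. Then $W(c)\cdot(q-\kappa)/\kappa_2$ tends locally
uniformly to $(c_k-c_j)(s(c)-s(c^0))$, which changes sign at $c^0$. So for each
$q$ the condition in (\ref{hf}) holds at states $c$ tending to $c^0$.

As a polynomial in the Fourier coefficients of $w$, $\sigma_\kappa$ has
countably many coefficients, all uniformly bounded. Along a subsequence it
therefore converges at $c^0$, for every $w$, to a limit $\sigma^{(k)}$. Thus at
$c^0$
\begin{equation}\label{lim}
W_{jk}\cdot\nabla\psi=\sigma^{(k)}\,W_{jk}\cdot\nabla w_j+\mbox{const}.
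\end{equation}

The limit does not depend on $k$. To see this, vary $w_j$ in (\ref{lim}) by
$e^{i\omega\cdot x}$. The variation of $\psi$ is
$e^{i\omega\cdot x}\sigma_\omega$. That of $\sigma^{(k)}$ is
$e^{i\omega\cdot x}\tau_\omega$, where $\tau_\omega$, like $\sigma_\omega$, has
bounded coefficients and frequencies in a fixed finite set. For large $\omega$
the constant does not vary, and
\[
i(W_{jk}\cdot\omega)(\sigma_\omega-\sigma^{(k)})
=\tau_\omega\,W_{jk}\cdot\nabla w_j-W_{jk}\cdot\nabla\sigma_\omega=O(1).
\]
Letting $|W_{jk}\cdot\omega|\to\infty$ for all $k\ne j$ at once shows that the
$\sigma^{(k)}$ have a common value $\sigma$. The $W_{jk}$ span $\R^d$, so
\begin{equation}\label{grad}
\nabla\psi=\sigma\nabla w_j+\mbox{const},\qquad\mbox{and hence}\qquad
\nabla\sigma\wedge\nabla w_j=0 .
\end{equation}

\medskip\noindent{\it Step 3: $\psi$ is a polynomial in $w_j$.}
Suppose first that the frequencies of $w_j$ are all the nonzero lattice points
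of a box $|q_1|\le R$, $|q_a|\le R+1$ $(a\ge2)$, and that $\sigma\ne0$. For a
generic unit vector $\theta$, consider the frequencies of $\sigma$ and of $w_j$
at which $\theta\cdot q$ is greatest. By (\ref{grad}) they are parallel. The
ratio of the two maxima is thus a continuous function of $\theta$ with finitely
many values. The sphere is connected because $d\ge2$, so the ratio is a
constant $r$.

Comparing $\theta$ with $-\theta$ gives $r\ge0$, and $r$ is an integer because
the corners of the box are primitive lattice vectors. Subtracting a suitable
multiple of $w_j^r$ from $\sigma$ lowers $r$ or leaves zero. Hence $\sigma$ is a
polynomial in $w_j$ of degree at most $m-2$. Taking means shows that the
constant in (\ref{grad}) is zero, so $\psi$ is a polynomial in $w_j$ of degree
at most $m-1$.

The linear dependence of $\psi,1,w_j,\dots,w_j^{m-1}$ is a polynomial identity
in $w$, and $R$ is arbitrary, so it holds for every $w$. The powers of $w_j$ are
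independent whenever $w_j\ne0$. Consequently $J=I_m$ satisfies
\begin{equation}\label{span}
dJ=\sum_j\sum_{a=2}^mJ_{j,a}\,d\langle w_j^a\rangle
\qquad\mbox{wherever all }w_j\ne0,
\end{equation}
and the differentials on the right are independent there.

\medskip\noindent{\it Step 4: conclusion.}
Any homogeneous polynomial $J$ with the property (\ref{span}) is a polynomial in
the $\langle w_j^a\rangle$. The proof is by induction on its degree. On each
complex space of $w$ with frequencies in a box, Cramer's rule shows that the
$J_{j,a}$ are rational and regular outside the subspaces $w_j=0$. These have
codimension at least two, so $J_{j,a}$ is a polynomial, homogeneous of degree
$\deg J-a$. Exterior differentiation of (\ref{span}) and Cartan's lemma show
that each $J_{j,a}$ again has the property (\ref{span}). Euler's identity
\[
(\deg J)\,J=\sum_{j,a}a\,J_{j,a}\,\langle w_j^a\rangle
\]
completes the induction, and with it the proof of Theorem \ref{poin}.

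\section{Coda}
Fairlie's question has a negative answer for every $N\ge3$, in three senses.
The equations have no higher conservation laws, they have no commuting flows
beyond a finite dimensional algebra of point symmetries, and to all orders at
the constant states they have no further smooth integrals.

Theorem \ref{poin} is stated only for unit weights. It does not cover
invariants which fail to be smooth at the constant states, such as $\max u_j$,
or nonlocal functionals which are smooth only in a stronger norm. The solutions
of section 2 show that the conservation laws give no bound on the gradient.
Whether the gradient of a solution of (\ref{ex1}) with separated $u_j$ can become
infinite in finite time is not settled here.

\end{document}
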